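\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\st}[1]{\mathfrak{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\As}{\mathfrak{A}^{*}}
\newcommand{\Bo}{\mathfrak{B}^{<}}
\newcommand{\pw}[1]{{#1}^{\langle d\rangle}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}

\begin{document}

\title[Elementary Proofs for Blow-Ups]{Elementary Proofs for Blow-Ups in Infinite-Domain Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
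Pinsker, Rydval, Sch\"obi, Spiess, and Winkler reduced the Bodirsky-Pinsker conjecture to templates without algebraicity, and to templates with essentially injective polymorphisms, by blowing up every point to an infinite set. Their proof that the blow-up does not create a pp-construction of $\st K_3$ rests on the theory of pseudo-Siggers operations and needs a bound on orbit growth.

We prove their theorem by elementary means. The central step becomes a comparison of five linear equations between colours of binary functions. It requires neither the growth bound nor $\omega$-categoricity. We also shorten the proof of the resulting sandwich theorem for Promise CSPs, where generic superpositions turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dichotomies over finite and infinite domains}
For a structure $\st A$ in a finite relational signature, the \emph{Constraint Satisfaction Problem} $\CSP(\st A)$ is to decide whether a finite input structure has a homomorphism to $\st A$. The standard way to show that it is NP-hard is to \emph{pp-construct} the triangle $\st K_3$ in $\st A$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that if $\st A$ is finite and this is impossible, then $\CSP(\st A)$ is in P. The Bodirsky-Pinsker conjecture~\cite{BPP}, in the form given to it in~\cite{BOP,BKOPP}, predicts the same for all reducts of finitely bounded homogeneous structures.

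\subsection{Blow-ups and sandwiches}
Many methods for attacking the conjecture only work for templates without algebraicity. Pinsker, Rydval, Sch\"obi, Spiess, and Winkler~\cite{PRSSW} showed that this restriction is harmless. They replace each point of a template $\st A$, and of its homogeneous expansion $\st B$, by a copy of $\Q$. In their wreath product notation, the resulting structures are
\[
\As\coloneqq(\Q\wr\st A,{\neq})\qquad\text{and}\qquad \Bo\coloneqq\big((\Q;<)\wr\st B,{\neq}\big);
\]
see Section~\ref{sec:blowups}. We call this the \emph{plain variant} of the construction. In the \emph{$I_4$-variant}, both structures carry the further relation
\[
I_4\coloneqq\{(x,y,u,v)\mid x=y\Rightarrow u=v\}.
\]

The construction also links the conjecture to \emph{Promise CSPs}. Given $\st S_1\to\st S_2$, the problem $\PCSP(\st S_1,\st S_2)$ is to distinguish the inputs that map to $\st S_1$ from those that do not map to $\st S_2$. It reduces to the CSP of any \emph{cheese}, that is, of any $\st C$ with $\st S_1\to\st C\to\st S_2$. In~\cite{PRSSW}, blow-ups are turned into cheeses for PCSPs whose finite cheeses all have NP-complete CSPs.

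\subsection{Contributions}
We give simpler proofs of the main theorem of~\cite{PRSSW} and of the two further main results which are built on it.

\subsubsection{Orbit growth is irrelevant}
A structure is \emph{CSP-injective} if each satisfiable instance of its CSP has an injective solution. It is \emph{Pol-injective} if each of its polymorphisms becomes injective once its dummy variables are deleted. The following statement comprises the first two main results of~\cite{PRSSW}.

\begin{theorem}\label{thm:main}
Let $\st B$ be a countable structure with a finite relational signature. In either variant of the construction, the following hold.
\begin{enumerate}
\item\label{i:alg} $\Bo$ is countably infinite, has a finite signature, and has no algebraicity.
\item\label{i:cat} $\Bo$ is $\omega$-categorical whenever $\st B$ is.
\item\label{i:hom} For homogeneous $\st B$, the structure $\Bo$ is homogeneous, and it is Ramsey exactly when $\st B$ is.
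\item\label{i:fb} $\Bo$ is finitely bounded whenever $\st B$ is.
\end{enumerate}
For every non-contractible reduct $\st A$ of $\st B$, we have in addition:
\begin{enumerate}\setcounter{enumi}{4}
\item\label{i:inj} $\As$ is a non-contractible reduct of $\Bo$. It is CSP-injective in the plain variant and Pol-injective in the $I_4$-variant.
\item\label{i:dl} There are Datalog-reductions in both directions between $\CSP(\st A)$ and $\CSP(\As)$.
\item\label{i:core} For $\omega$-categorical $\st A$, the structure $\As$ is $\omega$-categorical, and it is a model-complete core exactly when $\st A$ is.
\item\label{i:pp} $\As$ pp-constructs $\st K_3$ if and only if $\st A$ does.
\end{enumerate}
\end{theorem}

The difficult item is~\eqref{i:pp}. The proof in~\cite{PRSSW} passes to the model-complete core of $\st A$ and obtains a pseudo-Siggers polymorphism from the theorem of Barto and Pinsker~\cite{BP}. It combines this operation with a pseudo-Siggers polymorphism of $(\Q;{\neq},I_4)$, and returns to pp-constructions by a theorem of Barto, Kompatscher, Ol\v s\'ak, Van Pham, and Pinsker~\cite{BKOPP}. Because of the last step, item~\eqref{i:pp} is stated there only for structures whose number of orbits of $d$-tuples grows more slowly than $2^{2^d}$.

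Our proof uses none of these results and does not need that hypothesis. A pp-construction of $\st K_3$ amounts to a $\{0,1\}$-colouring of binary local polymorphisms subject to linear equations. We lift each binary local polymorphism of $\st A$ to $\As$ in four ways. The equations force the lifts to have the same colour, and so the colouring descends to $\st A$.

The other items are short verifications, which we carry out for both variants at once. For the Ramsey property, one application of Ramsey's theorem replaces the argument with extremely amenable groups used in~\cite{PRSSW}.

\subsubsection{One fibre is enough}
The third main result of~\cite{PRSSW} is the following.

\begin{theorem}\label{thm:sandwich}
Let $\st B$ be countable, finitely bounded, and homogeneous, and let $\st A$ be a non-contractible reduct of it. There are a countable finitely bounded homogeneous structure $\st B'$, a reduct $\st A'$ of $\st B'$, and Datalog-reductions $\mathcal J$ from $\CSP(\st A)$ to $\CSP(\st A')$ and $\mathcal J'$ in the opposite direction, such that for each $n\in\mathbb N$ the following hold with suitable finite structures $\st S_1,\st S_2$.
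\begin{enumerate}
\item\label{s:cheese} $\st S_1\to\st A'\to\st S_2$, so that $\mathcal J'$ reduces $\PCSP(\st S_1,\st S_2)$ to $\CSP(\st A)$.
\item\label{s:red} If $\st X$ maps to a substructure of $\st A$ with at most $n$ elements, then $\mathcal J(\st X)\to\st S_1$. If $\st X\nrightarrow\st A$, then $\mathcal J(\st X)\nrightarrow\st S_2$.
\item\label{s:fin} All finite cheeses for $\PCSP(\st S_1,\st S_2)$ pp-construct $\st K_3$.
\item\label{s:pp} $\st A'$ pp-constructs $\st K_3$ if and only if $\st A$ does.
\item\label{s:core} $\st A'$ is a model-complete core whenever $\st A$ is.
\item\label{s:ramsey} $\st B'$ is Ramsey whenever $\st B$ is.
\end{enumerate}
\end{theorem}

For item~\eqref{s:fin}, the original proof imposes a linear order on the whole blow-up by a generic superposition. Item~\eqref{s:ramsey} then requires a Ramsey theorem for such superpositions. We observe that the argument can be run inside a single copy of $\Q$, which is already ordered, so that both steps can be omitted.

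\subsection{Related work}
The blow-up and the outline of the sandwich construction are due to~\cite{PRSSW}. Our proofs of items~\eqref{i:inj}--\eqref{i:core} of Theorem~\ref{thm:main} are condensed versions of those given there. The behaviour of homogeneity, finite boundedness, and the Ramsey property under wreath products was known before~\cite{Bodor,Scow}, as was the effect of $I_4$ on polymorphisms~\cite{BCP}.

Two earlier ideas enter our proof of item~\eqref{i:pp}. First, Lemma~\ref{lem:criterion} is a small case of the correspondence between pp-constructions and minor-preserving maps~\cite{BOP,BBKO,Mottet}. Second, realising several different binary functions as the minors $h(x,\dots,x,y,x,\dots,x)$ of one function is a device from~\cite{BKOPP}; it underlies the dissected near-unanimity identities of~\cite{GJKMP}. In those papers it supplies particular non-trivial identities. We apply it to all local polymorphisms of $\st A$ simultaneously, and thus need no knowledge of the identities they satisfy.

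Transfer results of a similar flavour include the elimination of $\neq$ from pp-constructions of affine templates in MMSNP templates~\cite{MNPW}, and the fact that a finite structure which Datalog pp-samples $\st K_3$ also pp-constructs it~\cite[Sect.~7]{Sampling}.

Lemmas~\ref{lem:glue} and~\ref{lem:orbits} are versions of the standard argument behind the reduction of Bodirsky and Mottet~\cite{BM}. The use of a linear order against cyclic polymorphisms is taken from~\cite{Mottet,PRSSW}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes terminology and states the facts that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sandwich} in Section~\ref{sec:sandwich}. No result of~\cite{PRSSW} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational structures}
All structures are non-empty, at most countable, and have a finite relational signature. We write $[n]=\{1,\dots,n\}$ and apply maps to tuples componentwise. The substructure of $\st C$ induced on $S$ is $\st C[S]$. The sets of homomorphisms and of embeddings from $\st X$ to $\st C$ are $\Hom(\st X,\st C)$ and $\Emb(\st X,\st C)$. A \emph{polymorphism} of $\st C$ is a homomorphism $\st C^n\to\st C$. The relations of a factor of $\st C$ are the images of the relations of $\st C$.

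A structure $\st C$
\begin{itemize}
\item is \emph{non-contractible} if it has no constant endomorphism;
\item is \emph{$\omega$-categorical} if $\Aut(\st C)$ has finitely many orbits on each $C^d$;
\item has \emph{no algebraicity} if, for each finite $F\subseteq C$, every point outside $F$ is moved by an automorphism fixing $F$ pointwise;
\item is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms;
\item is \emph{finitely bounded} if, for some $d$, a finite structure embeds into $\st C$ as soon as all its substructures with at most $d$ elements do. We call such a $d$ \emph{large for $\st C$} if moreover $d\geq4$ and $d$ exceeds all arities.
\end{itemize}
An $\omega$-categorical structure is a \emph{model-complete core} if each endomorphism agrees on each finite set with some automorphism.

A structure $\st L$ is a \emph{Ramsey witness} for $(\st S,\st M,k)$ if for every $\chi\colon\Emb(\st S,\st L)\to[k]$ there is $e\in\Emb(\st M,\st L)$ such that $\chi$ is constant on $e\circ\Emb(\st S,\st M)$. Such an $e$ is called \emph{monochromatic}. A homogeneous structure $\st C$ is \emph{Ramsey} if, for all $k$ and all finite substructures $\st S,\st M$, some finite substructure of $\st C$ is a witness. By compactness, it is equivalent to ask that $\st C$ itself is always a witness.

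\subsection{Reductions}
A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, where equalities count as atomic. A \emph{pp-interpretation} of $\st D$ in $\st C$ is a partial surjection $C^d\to D$ under which $D$, equality on $D$, and the relations of $\st D$ have pp-definable preimages. We say that $\st C$ \emph{pp-constructs} $\st D$ if it pp-interprets a structure homomorphically equivalent to $\st D$. We use two textbook facts~\cite{BOP,Book}: pp-constructibility is transitive, and $\st K_3$ and the 1-in-3 template
\[
\st T\coloneqq\big(\{0,1\};\{(1,0,0),(0,1,0),(0,0,1)\}\big)
\]
pp-construct each other.

As in~\cite{PRSSW}, a \emph{Datalog-reduction} is a reduction whose output is interpreted in its input, with the domain, the equality, and the relations defined by Datalog programs. Such reductions compose.

The next theorem is needed only for Theorem~\ref{thm:sandwich}\eqref{s:fin}, where~\cite{PRSSW} uses it as well.

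\begin{theorem}[Barto and Kozik~\cite{BK}; see~\cite{BOP} for this form]\label{thm:cyclic}
A finite structure which does not pp-construct $\st K_3$ has a polymorphism $f$ of some arity $m\geq2$ that is \emph{cyclic}, i.e., satisfies $f(x_1,\dots,x_m)=f(x_2,\dots,x_m,x_1)$.
\end{theorem}

\section{Simplifying the blow-up theorem}\label{sec:main}

\subsection{Blow-ups}\label{sec:blowups}
Let $\st A$ be a $\tau$-structure and let $\pi\colon\Q\times A\to A$ be the projection. We call the sets $\Q\times\{a\}$ \emph{fibres}. The structure $\As$ has the domain $\Q\times A$ and the following relations, where all symbols outside $\tau$ are fresh:
\begin{itemize}
\item $R(x_1,\dots,x_k)$ holds if $(\pi x_1,\dots,\pi x_k)\in R^{\st A}$, for $R\in\tau$;
\item $E(x,y)$ holds if $\pi x=\pi y$;
\item $\neq$, and in the $I_4$-variant also $I_4$, have their usual meaning.
\end{itemize}
The structure $\st A^{<}$ is the expansion of $\As$ in which $(p,a)<(q,b)$ holds if $a=b$ and $p<q$. In the plain variant, all mentions of $I_4$ below are to be ignored.

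\begin{lemma}\label{lem:lift}
Let $\st S$ be a substructure of $\As$, let $h\colon\st A[\pi S]^n\to\st A$ be a homomorphism, and let $\lambda\colon S^n\to\Q$ be injective. Then the \emph{lift}
\[
h^\lambda(x_1,\dots,x_n)\coloneqq\big(\lambda(x_1,\dots,x_n),\,h(\pi x_1,\dots,\pi x_n)\big)
\]
is an injective homomorphism $\st S^n\to\As$.
\end{lemma}
\begin{proof}
The second coordinate ensures that $E$ and the $\tau$-relations are preserved. The first makes $h^\lambda$ injective, and injective operations preserve $\neq$ and $I_4$.
\end{proof}

\subsection{Four lifts}\label{sec:four}
For a ternary function $h$, set
\[
h_1(x,y)\coloneqq h(y,x,x),\qquad h_2(x,y)\coloneqq h(x,y,x),\qquad h_3(x,y)\coloneqq h(x,x,y).
\]
A \emph{1-in-3 colouring} for a structure $\st C$ consists of a finite substructure $\st S$ of $\st C$ and a map $c\colon\Hom(\st S^2,\st C)\to\{0,1\}$ such that, over the integers,
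\[
c(h_1)+c(h_2)+c(h_3)=1\qquad\text{for all }h\in\Hom(\st S^3,\st C).
\]

\begin{lemma}\label{lem:criterion}
A structure $\st C$ pp-constructs $\st K_3$ if and only if it has a 1-in-3 colouring.
\end{lemma}
\begin{proof}
We may replace $\st K_3$ by $\st T$. Let $(\st S,c)$ be a 1-in-3 colouring. Equip the set $\Hom(\st S^2,\st C)\subseteq C^{S^2}$ with the relation $\{(h_1,h_2,h_3)\mid h\in\Hom(\st S^3,\st C)\}$. Both are pp-definable in $\st C$, because being a homomorphism from a fixed finite structure is a finite conjunction of atomic conditions on the values. The resulting structure maps to $\st T$ via $c$. It receives a homomorphism from $\st T$ which sends $0$ and $1$ to the first and the second projection, as one sees by taking for $h$ the three ternary projections.

Conversely, a pp-construction of $\st T$ provides a pp-definable ternary relation $R$ on some $C^d$, a map $\chi\colon C^d\to\{0,1\}$ sending $R$ into the relation of $\st T$, and $a,b\in C^d$ with
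\[
(b,a,a),\ (a,b,a),\ (a,a,b)\in R.
\]
Let $S$ consist of the entries of $a$ and $b$ together with existential witnesses for these three memberships. Applying any $h\in\Hom(\st S^3,\st C)$ to the three satisfying assignments gives $\big(h_1(a,b),h_2(a,b),h_3(a,b)\big)\in R$. Hence $c(f)\coloneqq\chi(f(a,b))$ is a 1-in-3 colouring.
\end{proof}

\begin{proposition}\label{prop:key}
For every structure $\st A$, if $\As$ pp-constructs $\st K_3$, then so does $\st A$.
\end{proposition}
\begin{proof}
Let $(\st S,c)$ be a 1-in-3 colouring for $\As$, and let $\st F\coloneqq\st A[\pi S]$. Identify the finite disjoint union $S\sqcup(S^2\times[4])\sqcup S^3$ with a subset of $\Q$. For $i\in[4]$, define an injection $\lambda_i\colon S^2\to\Q$ and a map $c_i\colon\Hom(\st F^2,\st A)\to\{0,1\}$ by
\[
\lambda_i(x,y)\coloneqq\begin{cases}x&\text{if }x=y,\\(x,y,i)&\text{if }x\neq y,\end{cases}
\qquad\qquad c_i(f)\coloneqq c(f^{\lambda_i}).
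\]
We show that $(\st F,c_1)$ is a 1-in-3 colouring for $\st A$.

Let $h\in\Hom(\st F^3,\st A)$. For pairwise distinct $i,j,k\in[4]$, define $\lambda\colon S^3\to\Q$ by
\[
\lambda(y,x,x)\coloneqq\lambda_i(x,y),\qquad\lambda(x,y,x)\coloneqq\lambda_j(x,y),\qquad\lambda(x,x,y)\coloneqq\lambda_k(x,y),
\]
and by $\lambda(x,y,z)\coloneqq(x,y,z)$ if $x,y,z$ are pairwise distinct. The three displayed rules overlap only on constant triples, where they agree. Since $i,j,k$ are distinct, $\lambda$ is injective. By Lemma~\ref{lem:lift}, $H\coloneqq h^\lambda$ is a homomorphism $\st S^3\to\As$, and by construction
\[
H_1=(h_1)^{\lambda_i},\qquad H_2=(h_2)^{\lambda_j},\qquad H_3=(h_3)^{\lambda_k}.
\]
Therefore
\begin{equation}\label{eq:key}
c_i(h_1)+c_j(h_2)+c_k(h_3)=1\qquad\text{for all pairwise distinct }i,j,k\in[4].
\end{equation}
Comparing $(i,j,k)=(3,1,4)$ with $(3,2,4)$ gives $c_1(h_2)=c_2(h_2)$. Comparing $(2,4,1)$ with $(2,4,3)$ gives $c_1(h_3)=c_3(h_3)$. The case $(1,2,3)$ now reads $c_1(h_1)+c_1(h_2)+c_1(h_3)=1$.
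\end{proof}

\subsection{Extending and gluing}
Two observations account for the model-theoretic items.

\begin{lemma}\label{lem:extend}
Let $p$ be an injection from a finite subset of $\Q\times B$ to $\Q\times B$. Suppose that $\pi p=\alpha\pi$ on the domain of $p$ for some $\alpha\in\Aut(\st B)$. Then $p$ extends to an automorphism of $\st B^*$. If $p$ preserves $<$, then it extends to an automorphism of $\Bo$.
\end{lemma}
\begin{proof}
On the fibre over $b$, the first coordinate of $p$ is a finite partial injection of $\Q$. Extend it to a permutation $\gamma_b$ of $\Q$, chosen increasing if $p$ preserves $<$. Then $(q,b)\mapsto(\gamma_b(q),\alpha(b))$ is as required.
\end{proof}

A \emph{diagram} on a set $V$ is a set $\Delta$ of atomic formulas with variables in $V$. For $W\subseteq V$, a map $g\colon W\to B$ \emph{realises} $\Delta$ on $W$ if an atomic formula with variables in $W$ holds in $\st B$ under $g$ exactly when it belongs to $\Delta$.

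\begin{lemma}\label{lem:glue}
Let $d$ be large for $\st B$. If a diagram on a finite set $V$ can be realised in $\st B$ on each subset with at most $d$ elements, then it can be realised on $V$.
\end{lemma}
\begin{proof}
The equalities in the diagram form an equivalence relation, and the diagram is closed under replacing one argument of a relation by an equivalent one. Indeed, each instance of these assertions involves at most $d$ variables. Thus the diagram describes a structure on the set of equivalence classes. Its substructures with at most $d$ elements embed into $\st B$, and hence so does the whole structure.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\tau$ and $\sigma$ denote the signatures of $\st A$ and $\st B$.

\smallskip\emph{Proof of item~\eqref{i:alg}.}
Only the absence of algebraicity needs an argument. Given a finite set $F$ and $x\notin F$, fix $F$ and move $x$ within its fibre without reaching or crossing a point of $F$. Then apply Lemma~\ref{lem:extend} with $\alpha=\mathrm{id}$.

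\smallskip\emph{Proof of item~\eqref{i:cat}.}
By Lemma~\ref{lem:extend}, the orbit of a tuple is determined by the orbit of its projection and by the relations $=$ and $<$ among its entries.

\smallskip\emph{Proof of item~\eqref{i:hom}.}
An isomorphism $p$ between finite substructures of $\Bo$ preserves $E$ and its complement. It therefore induces an isomorphism $\bar p$ between their projections, with $\pi p=\bar p\pi$. Extending $\bar p$ to an automorphism of $\st B$ and applying Lemma~\ref{lem:extend} proves homogeneity.

Suppose that $\Bo$ is Ramsey. Let $\st S,\st M$ be finite substructures of $\st B$, and let $\chi$ be a $k$-colouring of $\Emb(\st S,\st B)$. Identify $S$ and $M$ with the substructures of $\Bo$ on $\{0\}\times S$ and $\{0\}\times M$. This does not change the embeddings from one to the other. Colour each embedding $w$ of $\{0\}\times S$ into $\Bo$ by $\chi(\bar w)$. If $e$ is monochromatic for this colouring, then $\bar e$ is monochromatic for $\chi$.

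Suppose that $\st B$ is Ramsey. Let $\st S,\st M$ be finite substructures of $\Bo$, and let $\chi$ be a $k$-colouring of $\Emb(\st S,\Bo)$. Take a finite substructure $\st L$ of $\st B$ which is a witness for $(\st B[\pi S],\st B[\pi M],k)$, and order $L$ linearly. Each $v\in\Emb(\st B[\pi S],\st L)$ orders $S$ linearly: compare by $v\pi$, and break ties by $<$. For $U\subseteq\mathbb N$ with $|U|=|S|$, let $\nu\colon S\to U$ be the increasing bijection for this order, and put
\[
w_{U,v}(x)\coloneqq(\nu(x),v(\pi x)).
\]
This is an embedding of $\st S$ into $\Bo$. By Ramsey's theorem, there is $N\subseteq\mathbb N$ with $|N|=|M|$ such that the function $v\mapsto\chi(w_{U,v})$ is one and the same function $\chi'$ for all $U\subseteq N$ of size $|S|$. Let $v_0\in\Emb(\st B[\pi M],\st L)$ be monochromatic for $\chi'$, and define $e\coloneqq w_{N,v_0}$ on $\st M$ by the same recipe. For each $u\in\Emb(\st S,\st M)$ we have $eu=w_{U,v_0\bar u}$ for some $U\subseteq N$. Hence $\chi(eu)=\chi'(v_0\bar u)$ is independent of $u$.

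\smallskip\emph{Proof of item~\eqref{i:fb}.}
Let $d$ be large for $\st B$, and let $\st Y$ be a finite structure whose substructures with at most $d$ elements embed into $\Bo$. Consider the diagram consisting of the $\sigma$-facts of $\st Y$ and of the equalities $x=y$ for $(x,y)\in E^{\st Y}$. The local embeddings, followed by $\pi$, realise it locally. By Lemma~\ref{lem:glue}, some $g\colon Y\to B$ realises it on $Y$. As $d\geq4$, the symbols $\neq$ and $I_4$ have their usual meaning in $\st Y$, and $<$ is a disjoint union of linear orders on the $E$-classes. So $y\mapsto\big(|\{x\mid x<y\}|,\,g(y)\big)$ embeds $\st Y$ into $\Bo$.

\smallskip\emph{Proof of item~\eqref{i:inj}.}
By definition $\As$ is a reduct of $\Bo$, and no constant map preserves $\neq$. In the plain variant, if $g\colon\st X\to\As$ is a homomorphism and $\lambda\colon X\to\Q$ is injective, then $x\mapsto(\lambda(x),\pi g(x))$ is an injective homomorphism.

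In the $I_4$-variant, let $f$ be a polymorphism which depends on its $i$-th argument, say $f(u)\neq f(v)$ for tuples $u,v$ differing only at $i$. If $x,y$ are tuples with $x_i\neq y_i$, then $(x_j,y_j,u_j,v_j)\in I_4$ for all $j$. Hence $f(x)\neq f(y)$.

\smallskip\emph{Proof of item~\eqref{i:dl}.}
Adding empty relations to an instance reduces $\CSP(\st A)$ to $\CSP(\As)$, since $\pi$ and $a\mapsto(0,a)$ preserve the $\tau$-relations.

Now let $\st X$ be an instance of $\CSP(\As)$. Let $\approx$ be the least equivalence relation on $X$ such that $I_4(x,y,u,v)$ and $x\approx y$ imply $u\approx v$. Let $\sim$ be the least equivalence relation containing $\approx$ and $E^{\st X}$. A \emph{conflict} is a pair in ${\neq^{\st X}}\cap{\approx}$. The reduction outputs the $\tau$-reduct of $\st X/{\sim}$, with all relations made full if there is a conflict. This is definable in Datalog.

If $g\colon\st X\to\As$ is a homomorphism, then ${\approx}\subseteq\ker g$ and ${\sim}\subseteq\ker\pi g$. So there is no conflict, and $\pi g$ induces a solution to the output. Conversely, let $h$ be a solution to the output. There is no conflict, as otherwise every value of $h$ would give a constant endomorphism of $\st A$. For an injection $\lambda\colon X/{\approx}\to\Q$, the map $x\mapsto\big(\lambda([x]_\approx),h([x]_\sim)\big)$ preserves $E$ and the $\tau$-relations. Its kernel is $\approx$, so it also preserves $\neq$ and $I_4$.

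\smallskip\emph{Proof of item~\eqref{i:core}.}
The structure $\As$ is a reduct of $\st A^<$, which is $\omega$-categorical by item~\eqref{i:cat}. Every endomorphism $e$ of $\As$ is injective and induces an endomorphism $\bar e$ of $\st A$ with $\pi e=\bar e\pi$. Suppose that $\st A$ is a model-complete core and $F\subseteq\Q\times A$ is finite. Then $\bar e$ agrees on $\pi F$ with an automorphism, so $e|_F$ extends to an automorphism by Lemma~\ref{lem:extend}.

Suppose that $\As$ is a model-complete core, $h$ is an endomorphism of $\st A$, and $F\subseteq A$ is finite. A lift $h^\lambda\colon\As\to\As$ agrees on $\{0\}\times F$ with some $\beta\in\Aut(\As)$. Then $\bar\beta\in\Aut(\st A)$ agrees with $h$ on $F$.

\smallskip\emph{Proof of item~\eqref{i:pp}.}
One direction is Proposition~\ref{prop:key}. The other holds because $\pi$ is a pp-interpretation of $\st A$ in $\As$.\qed

\section{Cheeses without superpositions}\label{sec:sandwich}

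In this section, $\st A$ and $\st B$ are as in Theorem~\ref{thm:sandwich}, and we use the plain variant. By Theorem~\ref{thm:main}, $\Bo$ is finitely bounded and homogeneous. Fix $d$ large for $\Bo$, put $G\coloneqq\Aut(\Bo)$, and let $\rho$ be the signature of $\As$.

\subsection{Tuple structures}
We work with a variant of the full powers used in~\cite{PRSSW}. For a $d$-tuple $x$ and $s\colon[d]\to[d]$, write $xs\coloneqq(x_{s(1)},\dots,x_{s(d)})$. Let $\langle x\rangle\coloneqq(xs)_{s}$ be the list of all $d^d$ such tuples, and let $\kappa_i\colon[d]\to[d]$ be the constant map with value $i$. For a $\rho$-structure $\st X$, let $\pw{\st X}$ have the domain $X^d$ and the $d^d$-ary relations
\[
P\coloneqq\{\langle x\rangle\mid x\in X^d\},\qquad
P_R\coloneqq\{\langle x\rangle\mid x\in X^d,\ (x_1,\dots,x_k)\in R^{\st X}\},
\]
where $R\in\rho$ and $k$ is its arity. Set
\[
\st A'\coloneqq\pw{(\As)}\qquad\text{and}\qquad\st S_2\coloneqq\st A'/G.
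\]
Thus $\st S_2$ is the finite factor of $\st A'$ whose elements are the $G$-orbits of $d$-tuples. Let $\st B'$ be the expansion of $\st A'$ by the finitely many $G$-orbits of $k$-tuples over $A'$ with $k\leq d^d$.

\begin{lemma}\label{lem:orbits}
Let $\st X$ be a $\rho$-structure.
\begin{enumerate}
\item\label{o:a} The homomorphisms $\pw{\st X}\to\st A'$ are exactly the componentwise actions of the homomorphisms $\st X\to\As$.
\item\label{o:b} If $\st X$ is finite, then for each homomorphism $f\colon\pw{\st X}\to\st S_2$ there is a homomorphism $g\colon\st X\to\As$ with $g(x)\in f(x)$ for all $x\in X^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism $f$ from $\pw{\st X}$ to $\st A'$ or to $\st S_2$ preserves $P$, and so $f(xs)=f(x)s$ for all $x$ and $s$.

For~\eqref{o:a}, taking $s=\kappa_i$ shows that $f(x)_i=g(x_i)$, where $g(z)\coloneqq f(z,\dots,z)_1$. Moreover, the componentwise action of a map preserves $P_R$ if and only if the map preserves $R$.

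For~\eqref{o:b}, define a diagram on $X$ in the signature of $\Bo$ as follows. For $x\in X^d$, it contains the atomic formula $\varphi(x_{i_1},\dots,x_{i_k})$ if the members of the orbit $f(x)$ satisfy $\varphi$ at the positions $i_1,\dots,i_k$. This condition depends only on the formula, and not on the choice of $x$ and of the positions. Indeed, by $f(xs)=f(x)s$ it can be read off from $f(x_{i_1},\dots,x_{i_k},x_{i_k},\dots,x_{i_k})$. Consequently, for $a\in f(x)$ the map $x_i\mapsto a_i$ is well defined and realises the diagram on $\{x_1,\dots,x_d\}$. Lemma~\ref{lem:glue} gives a realisation $g$ on $X$, and $g(x)\in f(x)$ by the homogeneity of $\Bo$. Since $f$ preserves $P_R$ and $R$ is $G$-invariant, $g$ preserves $R$.
\end{proof}

\begin{lemma}\label{lem:Bprime}
$\st B'$ is homogeneous and finitely bounded. It is Ramsey if $\st B$ is.
\end{lemma}
\begin{proof}
Let $p$ be an isomorphism between finite substructures of $\st B'$. Atomic formulas of $\Bo$ have at most $d$ variables, so $x_i\mapsto p(x)_i$ is a well-defined isomorphism between finite substructures of $\Bo$. Thus $p$ is induced by an element of $G$, and $\st B'$ is homogeneous.

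In particular, the embeddings of a finite substructure of $\st B'$ into $\st B'$ correspond bijectively to the embeddings of its set of entries into $\Bo$, compatibly with composition. Hence $\st B'$ inherits the Ramsey property from $\Bo$, and Theorem~\ref{thm:main}\eqref{i:hom} applies.

Finally, let $\st Y$ be a finite structure whose substructures $\st Y[Z]$ with $|Z|\leq d^d$ embed into $\st B'$. View these embeddings as maps $Z\times[d]\to\Q\times B$. Any two of them differ on their common domain by an element of $G$. So they all realise one diagram on $Y\times[d]$, which has a global realisation by Lemma~\ref{lem:glue}. View this realisation as a map $g\colon Y\to B'$. On each $Z$ as above, $g$ differs from an embedding by an element of $G$, by the homogeneity of $\Bo$. Since all arities of $\st B'$ are at most $d^d$, it follows that $g$ is an embedding.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sandwich}}
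We begin with the reductions. For an instance $\st X$ of $\CSP(\st A)$, let $\st X_0$ be its expansion by empty relations $E$ and $\neq$, and put $\mathcal J(\st X)\coloneqq\pw{(\st X_0)}$. This is a Datalog-reduction by Lemma~\ref{lem:orbits}\eqref{o:a}.

For $\mathcal J'$, it suffices by Theorem~\ref{thm:main}\eqref{i:dl} to reduce $\CSP(\st A')$ to $\CSP(\As)$. In an instance $\st Y$, call $z$ an \emph{$i$-th entry} of $y$ if $y=t_s$ and $z=t_{\kappa_{s(i)}}$ for some $s$ and some tuple $t$ in a relation of $\st Y$. Form the $\rho$-structure on $Y$ with $(t_{\kappa_1},\dots,t_{\kappa_k})\in R$ for all $t\in P_R^{\st Y}$. Then, for each $y$ and $i$, identify all $i$-th entries of $y$. This is definable in Datalog. A solution $f$ to $\st Y$ yields the solution $z\mapsto f(z)_1$ to the output. Conversely, given a solution $g$ to the output, let $f(y)_i$ be the value of $g$ on the $i$-th entries of $y$, or arbitrary if there are none. Then $f$ sends each constraint tuple $t$ to $\langle(g(t_{\kappa_1}),\dots,g(t_{\kappa_d}))\rangle$, and so it is a solution to $\st Y$.

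Given $n$, choose a finite non-empty $F\subseteq A$ such that every substructure of $\st A$ with at most $n$ elements embeds into $\st A[F]$. This is possible because the signature is finite. Put
\[
\st S\coloneqq\As[\{1,2,3\}\times F]\qquad\text{and}\qquad\st S_1\coloneqq\pw{\st S}.
\]

\smallskip\emph{Proof of items~\eqref{s:cheese} and~\eqref{s:red}.}
The inclusion and the factor map give $\st S_1\to\st A'\to\st S_2$. If $\st X\to\st A[F]$, then $\st X_0\to\st S$ and hence $\mathcal J(\st X)\to\st S_1$. If $\mathcal J(\st X)\to\st S_2$, then $\st X_0\to\As$ by Lemma~\ref{lem:orbits}\eqref{o:b}, and hence $\st X\to\st A$.

\smallskip\emph{Proof of item~\eqref{s:fin}.}
Suppose that some finite cheese does not pp-construct $\st K_3$. Composing its cyclic polymorphism from Theorem~\ref{thm:cyclic} with the two sandwich homomorphisms gives a cyclic homomorphism $f\colon\st S_1^m\to\st S_2$, where $m\geq2$. Transposition of matrices identifies $\st S_1^m$ with $\pw{(\st S^m)}$. Let $g\colon\st S^m\to\As$ be given by Lemma~\ref{lem:orbits}\eqref{o:b}, and let $r$ be the cyclic shift on $S^m$. As $f$ is cyclic, the pairs $(g(u),g(v))$ and $(g(ru),g(rv))$ lie in the same $G$-orbit for all $u,v\in S^m$.

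Fix $a\in F$. Since cycles are 3-colourable, there is $u\in(\{1,2,3\}\times\{a\})^m$ which differs from $ru$ in every coordinate. The pair $(u,ru)$ satisfies both $E$ and $\neq$ in $\st S^m$. So $g(u)$ and $g(ru)$ are distinct points of one fibre, and thus comparable under $<$. If $g(u)<g(ru)$, then
\[
g(u)<g(ru)<g(r^2u)<\dots<g(r^mu)=g(u),
\]
which is impossible. The case $g(ru)<g(u)$ is symmetric.

\smallskip\emph{Proof of item~\eqref{s:pp}.}
The identity on $d$-tuples pp-interprets $\st A'$ in $\As$. Conversely, the constant tuples form the projection of $P$ to the coordinate $\kappa_1$. Projecting each $P_R$ to the coordinates $\kappa_1,\dots,\kappa_k$ defines a copy of $\As$ on them. Now apply Theorem~\ref{thm:main}\eqref{i:pp}.

\smallskip\emph{Proof of items~\eqref{s:core} and~\eqref{s:ramsey}.}
If $\st A$ is a model-complete core, then so is $\As$ by Theorem~\ref{thm:main}\eqref{i:core}. By Lemma~\ref{lem:orbits}\eqref{o:a}, an endomorphism of $\st A'$ is induced by an endomorphism of $\As$. On the entries of finitely many tuples, the latter agrees with an automorphism of $\As$, which induces an automorphism of $\st A'$. Item~\eqref{s:ramsey} and the other required properties of $\st B'$ are Lemma~\ref{lem:Bprime}.\qed

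\section{Conclusion and outlook}

The hardness criterion of the Bodirsky-Pinsker conjecture survives the blow-up for a finite combinatorial reason: Section~\ref{sec:four} never refers to an automorphism. What it does use is the shape of the 1-in-3 relation. The patterns $(y,x,x)$, $(x,y,x)$, and $(x,x,y)$ meet only in constant triples, so an injection can be prescribed on them independently. The corresponding patterns of other finite templates may overlap further, and we leave the following open.

\begin{openquestion}
For which finite structures $\st D$ does every structure $\st A$ pp-construct $\st D$ as soon as $(\Q\wr\st A,{\neq},I_4)$ does?
\end{openquestion}

\end{document}
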